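\documentclass[pre,aps,amsmath,amssymb]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact exceptional points and the angle of quasiscarred modes in a quadrupole microcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonabsorbing quadrupole microcavity has infinitely many exceptional points (EPs) at real values of the refractive index $n$ and the deformation $\varepsilon$. They accumulate at $(n,\varepsilon)=(\sqrt2,0)$ and form infinitely many families with explicit asymptotic positions. The proof reduces the full wave equation, in a thin layer just above the critical line, to a Mathieu operator with an imaginary gauge field. The reduction also determines the branch into which each whispering-gallery mode involved evolves. It yields exact quasiscarred modes on squares rotated from the diamond orbit by any angle up to $\frac12\arcsin(2/\pi)\simeq19.8^\circ$, and this last angle is reached at EPs.
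\end{abstract}

\maketitle

Radiation loss can move a cavity mode away from the ray structures that would support it in a closed system. The clearest example is the quasiscarred (QS) mode, which is localized on a polygon that is not a periodic orbit \cite{Lee04}. Such patterns are usually interpreted by adding the Goos-H\"anchen shift and Fresnel filtering to the ray dynamics \cite{Altmann,Unter}.

Loss also allows two resonances and their wave functions to merge at an exceptional point (EP), as has been observed in a deformed microcavity \cite{LeeSB}. Ryu and Lee \cite{RL} connected the two phenomena. They found numerically two EPs of the quadrupole cavity, at $(n,\varepsilon)\simeq(1.4164,0.050)$ and $(1.4160,0.073)$, which sort the modes near the critical line into one diamond branch and two QS branches.

Later work described the mode coupling by the pendulum Hamiltonian of resonance-assisted tunneling \cite{Kwak,Fritzsch} and predicted EPs of weakly deformed disks by perturbation theory for a pair of modes \cite{Yi}. There is numerical evidence for defective resonances of sound-hard obstacles \cite{Matsushima}, and there are rigorous results for arrays of subwavelength resonators \cite{Alexopoulos}. For the quadrupole cavity, to our knowledge, neither an EP nor a QS mode has been shown to exist without numerics or an uncontrolled truncation.

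In this paper we prove both for the full wave equation at high frequency. In place of two EPs we obtain infinitely many families of them, together with their positions, a branching rule, and the rotation angle of the QS pattern. The limiting operator is a periodic Schr\"odinger operator with an imaginary gauge field \cite{HN}. Its branch points are those of complex band theory \cite{Kohn,MO}, and the successive merging of its bands was studied by Longhi \cite{Longhi}. Our contribution is to derive this operator from the cavity with controlled errors and to transfer its properties to the true resonances.

We consider the cavity $r<1+\varepsilon\cos2\phi$ in TM polarization and, as in Ref.~\cite{RL}, the even-even symmetry class. A resonant state satisfies $(\nabla^2+n^2k^2)u=0$ inside and $(\nabla^2+k^2)u=0$ outside, is outgoing, and is continuous together with its normal derivative. By an EP we mean a resonance of algebraic multiplicity two with only one resonant state. It is a double pole of the Green function.

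Let $X$ be a large odd multiple of $\pi/4$ and let $\ell=(X/2)^{1/3}$. The disk modes whose angular and radial numbers obey $m+4l-3=4X/\pi$ form a \emph{chain}, along which $m$ changes in steps of four. We use Fock's function \cite{Fock}
\[
W(t)=w'(t)/w(t),\qquad w=\mathrm{Bi}+i\,\mathrm{Ai},
\]
and replace $(n,\varepsilon)$ by parameters $\tau>0$ and $q\ge0$ through
\begin{equation}
m_*=X+2\ell\,\re W'(\tau),\qquad \kappa=\frac{\ell}{2}\,\im W'(\tau),\qquad
n=\frac{\sqrt2\,X}{m_*-\ell\tau},\qquad q=\frac{3}{64}\,\varepsilon^2X^2 .
\label{par}
\end{equation}
Here $m_*$ is the angular momentum of the period-four resonance, including the Goos-H\"anchen correction, and $\kappa$ measures Fresnel filtering.

The \emph{scaling limit} is $X\to\infty$ with $q$ bounded and $\kappa$ in a compact subset of $(0,\infty)$. For large $\tau$ one has $\re W\sim\sqrt\tau$ and $\im W\sim-\sqrt\tau\,e^{-4\tau^{3/2}/3}$. In the scaling limit, therefore,
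\begin{equation}
\tau\sim\Big(\frac{\ln X}{4}\Big)^{2/3},\qquad
\frac n{\sqrt2}-1\sim\frac12\Big(\frac{\ln X}{2X}\Big)^{2/3},\qquad
\frac{dm_*}{d\ln\kappa}\sim\frac{\ell}{4\tau^2}\to\infty .
\label{scal}
\end{equation}
Thus $(m_*,q)$ are local coordinates in the $(n,\varepsilon)$ plane, and a bounded change of $m_*$ changes $\kappa$ only by $o(1)$. We fix a chain member $m_0$ with $m_0-m_*$ bounded. The modes below have $k\sim X$. On the inscribed ellipse with semiaxes $1\pm\varepsilon$, which lies within $O(X^{-2})$ of the boundary, they take the form
\begin{equation}
u=e^{im_0\phi}\psi(4\phi)+e^{-im_0\phi}\psi(-4\phi)+o(1)\quad\text{in }L^2,
\label{mode}
\end{equation}
where $\psi$ is normalized and $2\pi$-periodic. The first term is the counterclockwise wave.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $0<\alpha\le\alpha_c=\frac12\arcsin(2/\pi)$. There is a sequence of resonant states of the form (\ref{mode}), with $\re k\to\infty$ and $(n,\varepsilon)\to(\sqrt2,0)$, whose counterclockwise intensity concentrates at $\phi=-\alpha$ modulo $\pi/2$. For $\alpha=\alpha_c$ they can all be taken at EPs.}

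\medskip\noindent\textbf{Theorem 2.} \emph{For each integer $g\ge1$, Eq.~(\ref{hg}) below defines a continuous increasing bijection $h_g$ of $[0,\infty)$, with}
\begin{equation}
h_g(q)\sim\frac{q^g}{g!\,(g-1)!}\quad(q\to0),\qquad h_g(q)\sim\frac4\pi\sqrt q\quad(q\to\infty).
\label{hasym}
\end{equation}
\emph{Fix $g$ and $0<\kappa_1<\kappa_2$. For all large $X$, every parameter point with $\kappa\in[\kappa_1,\kappa_2]$ and}
\begin{equation}
m_*\equiv m_0+2g\pmod 4,\qquad \varepsilon=\frac8X\sqrt{\frac{h_g^{-1}(\kappa)}3}
\label{EP}
\end{equation}
\emph{has an EP of the cavity within $o(1)$ of it in the coordinates $(m_*,q)$. A small fixed circle around the point exchanges the two resonances. A single chain thus has at least}
\begin{equation}
(1+o(1))\,2^{-5/3}\,\frac{X^{1/3}}{(\ln X)^{4/3}}\,\ln\frac{\kappa_2}{\kappa_1}
\label{count}
\end{equation}
\emph{EPs of the family $g$. Conversely, in the scaling limit every multiple resonance with bounded $E$, defined in Eq.~(\ref{E}), is an EP within $o(1)$ of a point (\ref{EP}) for some $g$.}

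\medskip\noindent\textbf{Theorem 3.} \emph{In the scaling limit let $\kappa$ converge, and let $m$ be a chain member such that $m-m_*$ converges to a number outside $2\mathbb Z$. For any $Q$ and all large $X$, the disk mode $m$ continues as a simple resonance over $0\le q\le Q$. Its scaled frequency converges to a function $E(q)$, and}
\begin{equation}
E(q)\sim(2r+1)\sqrt q\quad(q\to\infty),\qquad r=\lfloor|m-m_*|/2\rfloor .
\label{rule}
\end{equation}

Equation (\ref{rule}) says that the mode becomes the $r$th transverse level of the diamond orbit. When $m_*$ passes a value (\ref{EP}), the two modes $m\simeq m_*\pm2g$ trade the destinations $r=g-1$ and $r=g$. This is the branching at an EP.

All three theorems follow from an effective Hamiltonian. Let $k_d$ be the resonance of the undeformed disk with angular number $m_0$ and $nk_d/\sqrt2=X+o(1)$. Put
\begin{equation}
\nu=\frac{m_*-m_0}{4}+i\kappa,\qquad E=\nu^2-\frac{4q}3-\frac X8\,(k-k_d).
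\label{E}
\end{equation}

\noindent\textbf{Theorem 4.} \emph{Let $(\nu,q)$ converge in the scaling limit. On bounded sets of $E$, the resonances converge with their algebraic multiplicities to the eigenvalues of}
\begin{equation}
H=(-i\partial_\vartheta-\nu)^2+2q(1-\cos\vartheta)
\label{H}
\end{equation}
\emph{on $2\pi$-periodic functions. For large $X$ each of them has exactly one resonant state. It has the form (\ref{mode}), with $\psi$ the corresponding eigenfunction of $H$.}

\medskip
We first deduce Theorems 1--3 from Theorem 4. If $H\psi=E\psi$, then $\chi=e^{-i\nu\vartheta}\psi$ solves the Mathieu equation
\begin{equation}
\chi''=[4q\sin^2(\vartheta/2)-E]\chi,\qquad \chi(\vartheta+2\pi)=e^{-2\pi i\nu}\chi(\vartheta).
\label{mathieu}
\end{equation}
Let $\Delta(E,q)$ be the trace of its monodromy matrix. The eigenvalues of $H$, with algebraic multiplicity, are the roots of $\Delta=2\cos2\pi\nu$. For $\kappa>0$ the two Floquet multipliers differ, so each eigenvalue has only one eigenfunction.

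We use the following classical facts \cite{MO,MW,DLMF}. The zeros of $\partial_E\Delta$ are real and simple, and there is exactly one, $E_g$, in the closure of the $g$th gap and none elsewhere. All gaps are open for $q>0$, and the $g$th has width $\sim2q^g/[(g-1)!]^2$ as $q\to0$. As $q\to\infty$, the $r$th band ($r=0,1,\dots$) lies at $(2r+1+o(1))\sqrt q$. We define $h_g\ge0$ by
\begin{equation}
2\cosh2\pi h_g(q)=(-1)^g\Delta(E_g(q),q).
\label{hg}
\end{equation}
These are the Marchenko-Ostrovskii heights. They are continuous, and $h_g(0)=0$. For $\kappa>0$, the operator $H$ has a multiple eigenvalue exactly when $\re\nu\in g/2+\mathbb Z$ and $\kappa=h_g(q)$ for some $g$, and that eigenvalue is double. The first formula in (\ref{hasym}) follows from the gap width and from $|\partial_E^2\Delta(g^2/4,0)|=8\pi^2/g^2$.

Next let $q\to\infty$, and let $\chi$ solve (\ref{mathieu}) with real $E=O(\sqrt q)$ and $\kappa>0$. Put $N=(|\chi|^2+|\chi'|^2/q)^{1/2}$ and normalize $N(0)=1$. Away from $2\pi\mathbb Z$ there are no turning points, so the Liouville-Green approximation applies \cite{Olver}. Over an interval of length $\delta$, $\ln N$ changes by at most $C\delta\sqrt q$. Letting $\delta\to0$ slowly, we get constants $c_\pm$ such that
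\begin{equation}
\ln N(-\xi)=\max\{c_--S(\xi),\,c_++S(\xi)\}+o(\sqrt q),\qquad S(\xi)=4\sqrt q\,\big(1-\cos\tfrac\xi2\big),
\label{wkb}
\end{equation}
for $0\le\xi\le2\pi$. Since $N(0)=1$ and $N(-2\pi)=e^{-2\pi\kappa}$, we have, up to $o(\sqrt q)$,
\begin{equation}
c_+\le-8\sqrt q-2\pi\kappa,\qquad c_-=0,\qquad 2\pi\kappa\le8\sqrt q .
\label{cpm}
\end{equation}
Taking $E=E_g$ gives $h_g\le(4/\pi+o(1))\sqrt q$.

For the opposite bound take $E=2g\sqrt q$, which lies in the $g$th gap. Its Floquet exponent satisfies $\kappa\le h_g$. Suppose that $2\pi\kappa\le(8-c)\sqrt q$ with $c>0$ along a sequence. Then (\ref{wkb}) and the Floquet relation make $N$ exponentially small near $\vartheta=\pm\xi$ for a small fixed $\xi$. Cutting $\chi$ off there gives an approximate eigenfunction on the line with exponentially small error. This is impossible, because $E$ is at distance $\sim\sqrt q$ from the bands. This proves (\ref{hasym}).

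To see that $h_g$ is increasing, recall that inside an open gap the gradient of $\Delta$ with respect to the potential $v=2q(1-\cos\vartheta)$ is a nonzero multiple of the product $\Theta$ of the two Floquet solutions. This product is periodic and obeys $\Theta'''=4(v-E)\Theta'+2v'\Theta$. Its Fourier coefficients therefore satisfy
\[
j(j^2+8q-4E)\Theta_j=2q\,[(2j-1)\Theta_{j-1}+(2j+1)\Theta_{j+1}].
\]
In particular $\Theta_1=\Theta_{-1}$. If $\partial_E\Delta=\partial_q\Delta=0$, then $\Theta_0=\Theta_{\pm1}=0$, and the recurrence gives $\Theta\equiv0$, which is false. Hence $h_g'\ne0$ for $q>0$. By (\ref{hasym}), $h_g$ is an increasing bijection.

We can now prove Theorem 2. Near a point (\ref{EP}), the two eigenvalues of $H$ close to $E_g$ satisfy
\begin{equation}
(E_+-E_-)^2=\Gamma\,[\cos2\pi\nu-(-1)^g\cosh2\pi h_g(q)],
\label{disc}
\end{equation}
with $\Gamma$ continuous and nonzero. At that point the derivative of the bracket with respect to $\re\nu$ is $-2\pi i(-1)^g\sinh2\pi\kappa$, while its $q$ derivative is real and nonzero. So (\ref{disc}) has winding number $\pm1$ on every small circle in the $(m_*,q)$ plane.

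Theorem 4 holds along every convergent sequence of parameters, so its convergence is uniform on compact parameter sets. For large $X$ the cavity therefore has exactly two resonances near $E_g$ throughout the disk bounded by the circle. Their squared difference is continuous in $(n,\varepsilon)$, and by (\ref{scal}) it converges uniformly to (\ref{disc}) with constant $\kappa$. It has the same winding number. Hence it vanishes inside the circle, and the two resonances are exchanged along the circle. At the zero there is only one resonant state, so the zero is an EP. The radius is arbitrary, which gives the $o(1)$. The count (\ref{count}) follows from (\ref{scal}). The converse holds because a limit of multiple resonances is a multiple eigenvalue of $H$, and these are exactly double.

In Theorem 3 we have $\re\nu\notin\frac12\mathbb Z$. All eigenvalues of $H$ are then simple on the whole quadrant $q,\kappa\ge0$. They cannot escape to infinity at finite parameter values, because the potential is bounded while the free eigenvalues $(j-\nu)^2$ have growing separations. Continuation in the quadrant is thus independent of the path. At $\kappa=q=0$, the level $(j-\re\nu)^2$ with $j=(m-m_0)/4$ is number $r=\lfloor2|j-\re\nu|\rfloor$ from below. Raising $q$ at $\kappa=0$ keeps it in the $r$th band. Raising $\kappa$ then adds $-2i\kappa(-i\partial_\vartheta-\re\nu)-\kappa^2$ to $H$. On the circle $|E-(2r+1)\sqrt q|=\delta\sqrt q$, with any fixed $0<\delta<1$, the product of this term with the resolvent at $\kappa=0$ is $O(q^{-1/4})$. The eigenvalue therefore stays inside the circle, which proves (\ref{rule}). Theorem 4 transfers the simple branch to the cavity, uniformly for $q\le Q$.

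For Theorem 1 let $q\to\infty$ with
\begin{equation}
\frac{\kappa}{2\sqrt q}\to\sin2\alpha .
\label{angle}
\end{equation}
If $\alpha<\alpha_c$, take $\re\nu=1/2$. Then $\kappa<h_1(q)$, and $H$ has a real eigenvalue in the first gap. If $\alpha=\alpha_c$, take $\re\nu=g/2$, $\kappa=h_g(q)$ and $E=E_g$, for any fixed $g$. In both cases $E=O(\sqrt q)$ and $|\psi(-\xi)|=e^{\kappa\xi}|\chi(-\xi)|$.

By (\ref{cpm}), the second term in (\ref{wkb}) contributes at most $e^{o(\sqrt q)}$ to $|\psi|$. The first contributes $e^{\kappa\xi-S(\xi)+o(\sqrt q)}$. This exponent is at most $o(\sqrt q)$ at both ends of $[0,2\pi]$. It has a single interior maximum, which is positive and of order $\sqrt q$, at $\xi\to4\alpha$. So $|\psi|^2$ concentrates at $\vartheta=-4\alpha$. For each $q$ we now apply Theorem 4, and Theorem 2 if $\alpha=\alpha_c$, with $X$ large enough. The required $\nu$ can be approached because of (\ref{scal}). A diagonal sequence proves Theorem 1.

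\medskip
It remains to prove Theorem 4. The main difficulty is that $k\varepsilon$ is not small, and that many other modes have almost the same real frequency. We remove the first-order deformation exactly with elliptic coordinates, and we separate the other modes by their decay rates. There are seven steps. We write $y=nk=\sqrt2\,x$, and $C,c$ denote positive constants independent of $X$. An even index $m\ge0$ is called \emph{near} if $|m-m_0|\le X^{2/5}$ and \emph{far} otherwise. It is \emph{central} if $m-m_0$ stays bounded.

(i) We reduce the problem to the inscribed ellipse. Put $re^{i\phi}=e^{s+i\theta}+\varepsilon e^{-s-i\theta}$, so that the ellipse is $s=0$. The cavity boundary is $s=\sigma(\theta)$, and $\sigma\ge0$ by the power-mean inequality. For $s=O(\varepsilon^2)$ we have $\phi=\theta-\varepsilon\sin2\theta+O(\varepsilon^2)$ and $\ln r=s+\varepsilon\cos2\theta-\frac12\varepsilon^2\cos4\theta+O(\varepsilon^3)$. It follows that
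\begin{equation}
\sigma=\tfrac34\varepsilon^2(1-\cos4\theta)+O(\varepsilon^3).
\label{sigma}
\end{equation}
Set $L_k=-\partial_\theta^2+2\varepsilon k^2\cos2\theta$ and $\rho=e^{2s}+\varepsilon^2e^{-2s}$. The wave equation becomes
\[
u_{ss}=(L_y-y^2\rho)u\quad(s<0),\qquad u_{ss}=(L_k-k^2\rho-V)u\quad(s>0),
\]
where $V=(n^2-1)k^2(\rho-2\varepsilon\cos2\theta)$ for $0<s<\sigma(\theta)$ and $V=0$ elsewhere.

Let $\Lambda_{\rm in}$ map $u|_{s=0}$ to $u_s|_{s=0}$ for the interior problem. Let $\Lambda_{\rm out}+K$ be the same map for the outgoing exterior problem, with $K$ the contribution of $V$. Define
\[
M(k)=\Lambda_{\rm in}-\Lambda_{\rm out}-K .
\]
In the frequency window used below both Dirichlet problems are uniquely solvable, the interior one because $y^2$ is not real and the exterior one by step (iv). The full Green function is a holomorphic term plus $M^{-1}$ composed with the Dirichlet solution operators. Conversely, $M^{-1}$ is its restriction to the ellipse. Resonances and their multiplicities are therefore those of $M$, in the sense of Ref.~\cite{GS}.

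(ii) We fix the frequency window. We have $W'=t-W^2$, and $W=\sqrt t-1/(4t)+O(t^{-5/2})$ in closed subsectors of $-5\pi/3<\arg t<\pi/3$. The zeros of $w$ and $w'$ lie on $\arg t=\pi/3$. On the real axis $\im W=-1/(\pi|w|^2)$, and $\re W>0$ because $\mathrm{Ai}^2+\mathrm{Bi}^2$ increases \cite{DLMF}. The maximum principle and the expansion give, for $\im t\le0$,
\begin{equation}
-\tfrac\pi2\le\arg W\le0,\qquad |W|\asymp(1+|t|)^{1/2},\qquad |2tW'-W|\le C(1+|t|)^{-1}.
\label{W}
\end{equation}
Define
\begin{align*}
D(\lambda;k)&=-\beta\,W\big((\lambda-k^2)/\beta^2\big), & \beta&=(2k^2)^{1/3},\\
\Psi&=P-m\big[\arccos(m/y)-\tfrac\pi4\big]-X, & P&=\sqrt{y^2-m^2},\\
F(m,x)&=-P\tan\Psi-D(m^2;k).
\end{align*}
Then $\partial_kD=O(X^{1/3})$, and $\Psi=x-X+(m-x)^2/(2x)+O(|m-x|^3X^{-2})$.

On $|x-X|\le X^{-1/4}$ we have $\partial_xF(m_0,x)=-X(1+o(1))$, and $F(m_0,X)=O(X^{2/3}\sqrt\tau)$. So $F(m_0,\cdot)$ has one zero there, $x_c=X+O(X^{-1/3}\sqrt\tau)$. Put $y_0=\sqrt2\,\re x_c$, $k_0=y_0/n$ and $D(\lambda)=D(\lambda;k_0)$. By (\ref{par}), $k_0=m_*-\ell\tau+o(1)$, and the argument of $W$ in $D(m_0^2)$ is $\tau+O(1/\ell)$. Taking the imaginary part of $F(m_0,\re x_c)$ gives
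\begin{equation}
\gamma:=-X\,\im x_c\sim-2\ell^2\,\im W(\tau)\sim\frac{2\kappa\ell}{\sqrt\tau}\asymp\Big(\frac X{\ln X}\Big)^{1/3}.
\label{gamma}
\end{equation}
From now on $|x-x_c|\le C/X$. In this window $-X\,\im x\sim\gamma$ and $|k-k_0|=O(X^{-2/3})$. Replacing $k$ by $k_0$ in $D$ thus costs $O(X^{-1/3})$.

For real $\lambda$ and $\mu$ we have
\begin{gather}
|D^{(i)}(\lambda)|\le C\big(X^{4/3}+|\lambda-k_0^2|\big)^{1/2-i}\qquad(i=0,1,2),\label{symb}\\
|D(\mu)-D(\lambda)-D'(\lambda)(\mu-\lambda)|\le CX^{-2}(\mu-\lambda)^2 .\label{taylor}
\end{gather}
If $\lambda=m_0^2+O(X)$, the right side of (\ref{taylor}) gains a factor $\tau^{-3/2}=o(1)$. Indeed, $W''(t)=O(\tau^{-3/2})$ for $|t-\tau|\le\tau/2$. For all other real $t$, the Taylor remainder of $W$ is $O(\tau^{-1/2}|t-\tau|)$, which is $O(\tau^{-3/2}|t-\tau|^2)$.

(iii) We diagonalize the angular operators. For real $b\ge0$, the Neumann eigenvalues of $-\partial_\theta^2+2b\cos2\theta$ on $[0,\pi/2]$ are separated by a constant independent of $b$. This is clear for $b\le1/2$.

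For larger $b$, let $f$ be the solution with $f(0)=1$ and $f'(0)=0$. Let $\lambda$ range over a unit interval in $[-2b,\infty)$, fix $\omega^2\asymp b+|\lambda|$, and put $I=(f'^2+\omega^2f^2)(\pi/2)$. The quantity $f'^2+(\lambda-2b\cos2\theta)f^2$ increases with $\theta$, so it is at most $CI$. We claim that $f^2\le CI/\omega$. This is immediate if $\lambda\ge4b$. Otherwise $\omega^2\asymp b$. On the allowed interval $[\theta_t,\pi/2]$ we have $f'^2\le CI$ and $\lambda-2b\cos2\theta\ge4b\sin^2(\theta-\theta_t)$. The claim holds at $\pi/2$ and wherever $\theta-\theta_t\ge\omega^{-1/2}$, and the bound on $f'$ extends it to $\theta_t$. On the forbidden interval $f$ is positive and increasing, so the claim holds there too. Now $\arg(f'+i\omega f)(\pi/2)$ has $\lambda$ derivative $\omega\int f^2/I\le C$, and it gains $\pi$ between successive eigenvalues. This proves the separation.

Write $L_k=L_{k_0}+\delta L$, where $\|\delta L\|=O(X^{-2/3})$. Following Friedrichs \cite{Friedrichs}, we seek $S_k=1+Y$ with $L_kS_k=S_k(L_{k_0}+Z)$, where $Y$ is off-diagonal and $Z$ is diagonal in the eigenbasis of $L_{k_0}$. The equations are
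\[
Z=\mathrm{diag}(\delta L+\delta L\,Y),\qquad [L_{k_0},Y]=Z+YZ-\delta L-\delta L\,Y .
\]
The commutator has a bounded inverse on off-diagonal operators, because $1/\xi$ agrees for $|\xi|\ge c$ with the Fourier transform of an integrable function. The contraction principle gives a solution, holomorphic in $k$, with
\begin{equation}
\|S_k-1\|+\|Z\|+\|[L_{k_0},S_k]\|=O(X^{-2/3}).
\label{S}
\end{equation}
We construct $S_y$ from $L_y$ and $L_{y_0}$ in the same way.

Let $\lambda_m$ and $e_m$ be the eigenvalues and real normalized eigenfunctions of $L_{y_0}$, and let $\mu_m$ be the eigenvalues of $L_{k_0}$. Both $\lambda_m$ and $\mu_m$ equal $m^2+O(X)$. For near $m$ there are no turning points, and the Liouville-Green approximation gives
\begin{equation}
\lambda_m=m^2+2\varepsilon^2X^2+o(1),\qquad
e_m=\pi^{-1/2}\cos\Big(m\theta-\frac{\varepsilon y_0^2}{2m}\sin2\theta\Big)+O(X^{-1}).
\label{em}
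\end{equation}
Hence $2\cos2\theta\,e_m=e_{m-2}+e_{m+2}+O(X^{-1})$. For central $m$ we also have $e_m=\pi^{-1/2}\cos m\phi+o(1)$.

(iv) We estimate the exterior map. Let $\mu$ be an eigenvalue of $L_k$, let $R(s)$ be the outgoing radial solution, and put $p=R_s/R$ and $z=ke^s$. Then $p_s+p^2=\mu-z^2-\varepsilon^2k^4/z^2$. We compare $p$ with $\tilde p=D(\mu;z)$. In terms of $\beta=(2z^2)^{1/3}$ and $t=(\mu-z^2)/\beta^2$, the difference $\zeta=p-\tilde p$ obeys
\[
\zeta_s+2\tilde p\zeta+\zeta^2=-\eta,\qquad \eta=\tfrac23\beta(2tW'-W)+\varepsilon^2k^4/z^2 .
\]
We integrate along the ray $z\in k+e^{i\pi/4}[0,\infty)$. At infinity both $p$ and $\tilde p$ equal $iz-\frac12+o(1)$, so $\zeta\to0$.

Since $t=2^{-2/3}(\mu z^{-4/3}-z^{2/3})$ and $\re\mu\ge-CX$, we have $\im t\le o(1)(1+|t|)$ on the ray. By (\ref{W}), the argument of $-\tilde p\,ds$ then lies in $[-\pi/3,\pi/4]$ up to $o(1)$. Also $|\tilde p|\ge cX^{2/3}$. Consequently
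\[
d|\zeta|\ge\big(c|\tilde p||\zeta|-|\zeta|^2-|\eta|\big)\,|ds| .
\]
Integrating backward from infinity, we see that $|\zeta|$ cannot exceed
\[
C\sup|\eta/\tilde p|\le C\sup(1+|t|)^{-3/2}+CX^{-2/3}.
\]
If $\mu=m_0^2+O(X)$, then $|t|\ge c|\sqrt\mu-z|\,|z|^{-1/3}\ge c\tau$ on the ray. The eigenvalues $d_m$ of $\Lambda_{\rm out}$ therefore satisfy
\begin{equation}
d_m=D(\mu_m)+O(1)\ \text{ for all }m,\qquad d_m=D(\mu_m)+o(1)\ \text{ if }\mu_m=m_0^2+O(X).
\label{dm}
\end{equation}

The same estimate applies to rays starting in the strip $0\le s\le d$, where $d=\max\sigma=O(X^{-2})$. There $\re p\le CX$, so $|R(s)/R(s')|\le2$ for $s\ge s'$. The exterior solution operator $\mathcal P(s)$ is thus uniformly bounded on the strip. The Dirichlet Green operator $\mathcal G$ has radial kernels $R(s)R(s')\int_0^{\min(s,s')}R^{-2}$, so its norm on the strip is $O(d^2)$. Hence $\|\mathcal GV\|=O(X^{-2})$, and
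\[
K=\mathcal P^TV(1-\mathcal GV)^{-1}\mathcal P=\int_0^d\mathcal P(s)^TV\mathcal P(s)\,ds+o(1),\qquad \|K\|\le C .
\]

Put $U=L_{k_0}-L_{y_0}=2\varepsilon(k_0^2-y_0^2)\cos2\theta$, so that $\|U\|\le CX$. Since $(L_{k_0}-\lambda_m)e_m=Ue_m$, a central $e_m$ is concentrated, up to an arbitrarily small norm, on exterior modes with $\mu=m_0^2+O(X)$. For these $|p|\le CX$, so $\mathcal P(s)e_m=e_m+o(1)$ on the strip. By (\ref{sigma}) and (\ref{em}), the central matrix elements of $K$ converge:
\begin{equation}
K_{m'm}\to16q\,\delta_{m',m}-8q\,(\delta_{m',m+4}+\delta_{m',m-4}).
\label{K}
\end{equation}

(v) We turn to the interior. In the basis $e_m$, the operator $S_y^{-1}\Lambda_{\rm in}S_y$ is diagonal. Its entries are $a_m=R_s(0)/R(0)$, where $R$ is now the radial solution with $R_s=0$ on the focal segment $s=\frac12\ln\varepsilon$ (the regular solution if $\varepsilon=0$). Set $A_m=a_m-D(\lambda_m)$. We claim that
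\begin{equation}
\begin{aligned}
A_m&=8[E-(j-\nu)^2]+o(1+j^2)&&\text{for near }m=m_0+4j,\\
|A_m|&\ge cX&&\text{for the other near }m,\\
|A_m|&\ge c\gamma&&\text{for far }m .
\end{aligned}
\label{A}
\end{equation}

Let $m$ be near. By (\ref{em}), on $-1\le s\le0$ the radial equation is
\[
R_{ss}+(y^2e^{2s}-m^2)R=[2\varepsilon^2X^2(1-e^{-2s})+o(1)]R .
\]
The region $s\le-1$ is forbidden, so $\re(R_s/R)\ge0$ at $s=-1$. The admixture of $Y_m(ye^s)$ in the data at $s=-1$ therefore has an exponentially small effect at $s=0$. The uniform Bessel expansions \cite{DLMF,Olver} bound the product of the envelopes of $J_m$ and $Y_m$ by $C|y^2e^{2s}-m^2|^{-1/2}$, whose integral is $O(1/X)$. Variation of constants gives $R=J_m(ye^s)$ up to normalization, with an error $O(1/X)$ relative to the envelope away from $s=-1$.

The Debye phase $P-m\arccos(m/y)-\pi/4$ equals $\Psi$ modulo $\pi$ on the chain and $\Psi+\pi/2$ off it. Moreover $\Psi=O(X^{-1/5})$. Off the chain this gives $|a_m|\ge X$, while $D(\lambda_m)=O(X^{7/10})$. This is the second line of (\ref{A}).

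On the chain, Debye's expansion gives $yJ_m'(y)/J_m(y)=-P\tan\Psi+c_0+o(1)$, with an absolute constant $c_0$. The Wronskian of $R$ and $J_m$ gives
\[
a_m-\frac{yJ_m'(y)}{J_m(y)}=\varepsilon^2X^2\int_{-\frac12\ln2}^0\frac{1-e^{-2s}}{\sqrt{2e^{2s}-1}}\,ds+o(1)=-\frac{32q}3+o(1).
\]
Thus $A_m=F(m,x)+c_0-32q/3+o(1)$. At $\varepsilon=0$ this formula, Eq.~(\ref{dm}) and Rouch\'e's theorem produce the disk resonance $k_d$, at $x=x_c+c_0/X+o(1/X)$. It follows that $A_{m_0}=8(E-\nu^2)+o(1)$.

The first $m$ derivative of $-P\tan\Psi$ at $m_0$ is $X-m_0+o(1)$. Its second derivative is $-1+o(1)$ throughout the near range. By the improved form of (\ref{taylor}),
\[
D(m_0^2)-D(m^2)=[2\ell W'(\tau)+o(1)](m-m_0)+o\big((m-m_0)^2\big).
\]
Since $X-m_0+2\ell W'(\tau)=4\nu$, we get $A_m=A_{m_0}+16\nu j-8j^2+o(1+j^2)$. This is the first line of (\ref{A}).

Now let $m$ be far. If $\lambda_m\ge C_1X^2$ with $C_1$ large, the whole interior is forbidden. Then $\re a_m\ge0$ and $\re D(\lambda_m)\le-cm$, so $|A_m|\ge cm$. In the remaining cases we may assume $|A_m|\le X^{1/2}$, and hence $|a_m|\le CX$.

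Let $u$ be the separated interior solution with boundary value normalized in $L^2(d\theta)$. Green's identity reads $a_m=\|\nabla u\|^2-y^2\|u\|^2$. Multiplying the wave equation by $\mathbf r\cdot\nabla\bar u$ gives Rellich's identity,
\[
2\re(y^2)\|u\|^2=\oint\Big\{2\re[(\mathbf r\cdot\nabla\bar u)\,\partial_{\mathbf n}u]+(\mathbf r\cdot\mathbf n)\big[\re(y^2)|u|^2-|\nabla u|^2\big]\Big\}+O\big(|\im y^2|\,\|u\|\,\|\nabla u\|\big),
\]
where $\mathbf n$ is the outer normal. The ellipse is $O(\varepsilon)$ close to the unit circle, and $\int|u_\theta|^2d\theta=\lambda_m+O(X)$. The boundary integral is therefore $|a_m|^2-\lambda_m+y_0^2+o(X^2)$. The two identities together give
\begin{equation}
\im a_m=\frac{\gamma}{X^2}\big[\,|a_m|^2-\lambda_m+y_0^2+o(X^2)\big].
\label{rellich}
\end{equation}

For far $m<m_0$ we have $\im D(\lambda_m)\ge cX^{7/10}$, whereas $\im a_m=O(\gamma)$. This contradicts $|A_m|\le X^{1/2}$. For far $m>m_0$ we have $\im D(\lambda_m)=o(1)$ and $|a_m|^2=\lambda_m-k_0^2+o(X^2)$. Since $y_0^2-k_0^2\sim X^2$, Eq.~(\ref{rellich}) gives $\im A_m\sim\gamma$. This completes (\ref{A}). Physically, the lower far modes decay much faster than ours and the upper ones much more slowly.

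(vi) We estimate the coupling. We need the following standard bound. If $|f^{(i)}(\lambda)|\le C(b+|\lambda-k_0^2|)^{1/2-i}$ for $i\le2$, then for self-adjoint $L,L'$ and bounded $T$,
\begin{equation}
\|f(L)T-Tf(L')\|\le Cb^{-1/2}\|LT-TL'\| .
\label{lip}
\end{equation}
To see this, split $f$ smoothly into pieces $f_j$ on the scales $2^jb$. Duhamel's formula bounds the constant for $f_j$ by $\int|\xi\hat f_j(\xi)|\,d\xi\le C(\|f_j'\|_2\|f_j''\|_2)^{1/2}\le C(2^jb)^{-1/2}$, and these bounds are summable.

For $T=S_y^{-1}S_k$, Eq.~(\ref{S}) gives $\|[T,L_{k_0}]\|=O(X^{1/3})$. By (\ref{symb}) and (\ref{lip}), $\|[T,D(L_{k_0})]\|=O(X^{-1/3})$. Together with step (iv) this yields
\[
S_y^{-1}MS_y=A-B_0-B_1,\qquad A=\mathrm{diag}(A_m),\qquad B_0=D(L_{k_0})-D(L_{y_0}).
\]
Here $B_1$ is uniformly bounded, and its central matrix elements have the limit (\ref{K}).

Let $G$ be diagonal, with entries $1+j^2$, $X$ and $\gamma$ in the three cases of (\ref{A}). We claim that
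\begin{equation}
\|G^{-1/2}B_0G^{-1/2}\|\to0 .
\label{B0}
\end{equation}
For near $m$ we have $(L_{k_0}-\lambda_m)^2e_m=(U^2-U'')e_m-2U'e_m'=O(X^2)$. Equations (\ref{taylor}) and (\ref{em}) then give
\[
B_0e_m=b_m(e_{m-2}+e_{m+2})+r_m,\qquad |b_m|\le CX^{1/3},\qquad\|r_m\|\le C,
\]
with $\|r_m\|\to0$ for central $m$. The $b_m$ terms connect indices whose weights have product at least $cX$, so they contribute $O(X^{-1/6})$. The squared Hilbert-Schmidt norm of the $r_m$ terms is at most $\sum_{\rm near}\|r_m\|^2/G_m$. On the chain this sum tends to zero by dominated convergence, and off the chain it is $O(X^{-3/5})$. This disposes of the near columns. Since $B_0^T=B_0$, it also disposes of the near rows.

For the far block, split $D=D_1+D_2$ smoothly. Let $D_1$ be supported in $|\lambda-k_0^2|\le\frac12X^{7/5}$, and let $D_2$ satisfy the hypothesis of (\ref{lip}) with $b=X^{7/5}$. Then $D_2$ contributes $O(X^{3/10})$ to $B_0$. Far modes have $|\lambda_m-k_0^2|\ge X^{7/5}$, so $D_1(L_{y_0})$ annihilates them. By the Davis-Kahan theorem \cite{DK}, their overlap with the spectral subspace of $L_{k_0}$ on the support interval of $D_1$ has norm at most $2\|U\|X^{-7/5}$. As $|D_1|\le CX^{7/10}$, this part is also $O(X^{3/10})$. Finally $X^{3/10}/\gamma\to0$ by (\ref{gamma}), which proves (\ref{B0}).

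(vii) We pass to the limit. Let $\Pi$ project on the chain indices with $|j|\le J$. We have $\|G^{-1/2}(1-\Pi)\|\le1/J+o(1)$. Hence $G^{-1/2}(B_0+B_1)G^{-1/2}$ differs by $o(1)$ in norm from the weighted matrix (\ref{K}) on the near part of the chain. Its block outside $\Pi$ has norm at most $C/J^2+o(1)$. For large $J$, Eq.~(\ref{A}) gives $|A_m|\ge cG_m$ outside $\Pi$, with $c$ independent of $J$.

For a large fixed $J$, the block of $A-B_0-B_1$ outside $\Pi$ is therefore invertible by a uniformly convergent Neumann series. Its Schur complement is a holomorphic matrix function of $E$ of size $2J+1$. By (\ref{K}), (\ref{A}) and (\ref{B0}) it converges, term by term and uniformly on bounded sets, to the Schur complement of
\[
8[E-(j-\nu)^2-2q]\,\delta_{j'j}+8q\,(\delta_{j',j+1}+\delta_{j',j-1}).
\]
This is the matrix of $8(E-H)$ in the basis $e^{ij\vartheta}$. Hurwitz's theorem, applied to the determinants, gives the convergence of the resonances with multiplicities. The limiting matrix has rank at least $2J$, so the same is true for large $X$, and each resonance has one state. The null vectors converge, up to a phase, to the Fourier coefficients of $\psi$. Equations (\ref{S}) and (\ref{em}) then give (\ref{mode}). Theorem 4 is proved.

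\medskip
The modes of Theorem 1 are indeed quasiscarred. The ellipse has a circle of convex period-four orbits of equal length, and the layer (\ref{sigma}) adds a multiple of $\varepsilon^2(1-\cos4\theta)+O(\varepsilon^3)$ to this length. For small $\varepsilon>0$ only the diamond and the rectangle survive, corresponding to $\alpha=0$ and $\alpha=\pi/4$. Our squares lie strictly between them. The counterclockwise square is displaced toward smaller $\phi$ because $\kappa>0$. This is the side observed in Ref.~\cite{RL}, and Eq.~(\ref{angle}) gives the size of the displacement.

The mechanism is not peculiar to the quadrupole. The proof of Theorem 4 applies to any boundary $s=\sigma(\theta)\ge0$ with the same symmetry for which $X^2\sigma$ converges uniformly to a continuous function. The potential in (\ref{H}) is then one eighth of the $\pi/2$-periodic part of that limit.

Our theorems are asymptotic and give no explicit threshold for $X$. They do not assert that each $o(1)$ neighborhood in Theorem 2 contains only one EP. They also require $\tau\to\infty$, although only logarithmically, whereas the data of Ref.~\cite{RL} have $\tau\simeq1$. The following comparison is therefore an extrapolation and not part of the proof.

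Tabulated Airy functions give $W'(1)\simeq0.487+0.323i$. An EP between the radial numbers $4$ and $4+g$ requires $m_*=4X/\pi-13-2g$. For $g=1,2$, Eq.~(\ref{par}) with $\tau=1$ gives $X\simeq66,\,74$, $\kappa\simeq0.52,\,0.54$ and $n\simeq1.416$. The small-$q$ form of (\ref{hasym}) then gives $\varepsilon\simeq0.05$ and $0.06$, against the reported $0.050$ and $0.073$. If the thresholds $|m-m_*|=2$ and $4$ are placed at the reported EPs, the rule (\ref{rule}) reproduces the reported destinations of all 21 modes, with $r=0,1,2$ for the diamond, QS-II and QS-I branches.

In conclusion, the high-frequency resonances of the quadrupole microcavity in a layer just above the critical line are governed by a Mathieu operator with a complex Floquet exponent. The Goos-H\"anchen shift controls the real part of this exponent and Fresnel filtering controls its imaginary part. Every gap of the Mathieu spectrum produces an infinite family of exact EPs of the cavity, and the $g$th family separates the branches $r=g-1$ and $r=g$. In the deep-well limit the mode pattern rotates away from the diamond orbit according to $\sin2\alpha=\kappa/(2\sqrt q)$, and every fixed family of EPs is met at the same angle $\frac12\arcsin(2/\pi)$.

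\end{document}
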